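# Threshold of front propagation in neural fields: Arbitrary active regions in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Localized activity in an excitatory neural field can die out, launch a front, or settle on an unstable bump. For a Heaviside firing rate, Faye and Kilpatrick established this trichotomy on the line for unimodal initial conditions. We prove it in every dimension, for all bounded initial conditions that are subthreshold at infinity and all brief localized stimuli. The active region may have any shape and any number of components. In the intermediate case, the solution converges exponentially to a single translate of the radial bump. We also show that an increasing family of continuous initial conditions or stimuli passes from extinction to propagation at a single parameter value. The proofs rest on an identity for the energy of a region in terms of its interface, and on a one-sided gradient inequality near collections of distant bumps. Finally, we construct non-periodic stationary patterns on the line, which disproves a conjecture of Faye and Kilpatrick.

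## 1. Introduction

A brief stimulus to cortical tissue may fade, or it may start a wave that travels far from the stimulated site. Neural fields describe both outcomes at the level of neuronal populations [2]. Their bumps and fronts have been studied since the work of Amari [1] and of Ermentrout and McLeod [8]. Much less is known about the fate of activity that starts far from these special solutions.

We study this question for the excitatory neural field

$$
\partial_t u=-u+\int_{\mathbb R^d}w(x-y)H(u(y,t)-\kappa)\,dy+I(x,t),\qquad u(x,0)=u_0(x). \tag{1}
$$

Here $d\ge1$, $\kappa\in(0,1/2)$, and $H$ is the Heaviside function with $H(0)=1$. The kernel $w(x)=w(|x|)$ is positive and has integral one. Its profile is locally absolutely continuous on $[0,\infty)$, with $w'<0$ almost everywhere. The data $u_0$ and $I$ are bounded and measurable, and

$$
\limsup_{|x|\to\infty}u_0(x)<\kappa,\qquad \lim_{|x|\to\infty}I(x,t)=0\ \text{ for each }t,\qquad I=0\ \text{ for }t>t_1. \tag{2}
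$$

Because $H$ is discontinuous, we must say what a solution is. The data enter through the *drive*

$$
g(x,t)=e^{-t}u_0(x)+\int_0^te^{s-t}I(x,s)\,ds .
$$

We call $u$ a *solution* if there is a measurable firing rate $h$ such that

$$
u=g+w*v,\qquad v(x,t)=\int_0^te^{s-t}h(x,s)\,ds,\qquad \mathbf 1_{\{u>\kappa\}}\le h\le \mathbf 1_{\{u\ge\kappa\}} . \tag{3}
$$

Statements about $h$ and $v$ are understood almost everywhere. A solution with $h=H(u-\kappa)$ always exists: the iteration $h\mapsto H(u-\kappa)$ started from $h\equiv1$ is decreasing, and $H$ is right-continuous. Uniqueness can fail. For instance, if $I=0$ and $u_0\le\kappa$ with equality on a large ball, that ball can either switch off at once or stay active forever. Our classification applies to all solutions.

Faye and Kilpatrick [9] analyzed Eq. (1) for $d=1$ by tracking the points where $u=\kappa$. For unimodal $u_0$, they showed that the width of the active region decides between extinction, propagation, and convergence to a bump. They also treated periodic data, and partly classified the case of two symmetric active regions. General multimodal data and the planar problem were left open. They pointed to nonlocal interactions between active regions as an obstacle to one-parameter threshold theorems.

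Such theorems are well developed for reaction–diffusion equations [7, 13, 14, 15, 18]. For the nonlocal equation $u_t=J*u-u+f(u)$, indicator functions of intervals were considered in [17]. The closest recent result is due to Hu [12], who proves a trichotomy for that equation in $\mathbb R^d$. It assumes compactly supported data, a $C^2$ radial nonincreasing kernel with finite second moment, and either nondegeneracy or analyticity. For analytic $f$, Hu also obtains a sharp threshold among indicator functions of balls. These results do not apply to Eq. (1). We will need no compact support, symmetry of the data, moment condition, or spectral hypothesis.

Section 2 treats stationary solutions. The bump is the only nonzero localized one, but the complete list conjectured in [9] is false for general kernels (Theorem 1). Section 3 proves our main result: every solution goes extinct, propagates, or converges exponentially to one bump (Theorem 2). Section 4 proves that the transition is sharp (Theorem 3). To our knowledge, the two main tools, Eqs. (12) and (15), are new. Ideas taken from other work are credited where they are used.

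## 2. Stationary solutions of the excitatory neural field

We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, and $S$ for the unit sphere. When $d=1$, $S=\{\pm1\}$ carries counting measure.

A radial integration by parts gives $\nabla w\in L^1$. The following facts about functions with $|f|\le1$ will be used throughout.

- The convolution $w*f$ is $C^1$, with $|\nabla(w*f)|\le\|\nabla w\|_1$ and $|w*f|\le w(0)\|f\|_1$.
- Its $C^1$ norm tends to zero with $\|f\|_1$. If $f\in L^1$, then $w*f$ and its gradient vanish at infinity.
- Weak-$*$ convergence of $f$ implies locally uniform convergence of $w*f$. The convergence is uniform if the supports lie in a fixed ball.

A stationary solution with $I=0$ is a function $U$ satisfying

$$
U=w*V,\qquad \mathbf 1_{\{U>\kappa\}}\le V\le\mathbf 1_{\{U\ge\kappa\}}. \tag{4}
$$

### 2.1. The bump and its linearization

By the divergence theorem,

$$
\nabla(w*\mathbf 1_{B_r})(x)=-r^{d-1}\int_Sw(x-r\theta)\,\theta\,d\theta. \tag{5}
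$$

Pairing $\theta$ with its reflection in $x^\perp$ shows that the radial derivative is negative for $x\ne0$.

On $\partial B_r$, the function $w*\mathbf 1_{B_r}$ equals $\Phi(r)=\int_{B_r(r\nu)}w$, for any $\nu\in S$. The balls $B_r(r\nu)$ increase to a half-space, so $\Phi$ increases strictly from $0$ to $1/2$. There is therefore a unique $b$ with $\Phi(b)=\kappa$. We set

$$
B=B_b,\qquad U_b=w*\mathbf 1_B,\qquad \alpha=-\partial_rU_b\big|_{r=b}>0 .
$$

Perturbations of the interface $\partial B$ are governed by the compact self-adjoint operator

$$
\mathcal K\varphi(\theta)=b^{d-1}\int_Sw(b\theta-b\theta')\varphi(\theta')\,d\theta'
$$

on $L^2(S)$. Eq. (5) gives $\mathcal K(\theta\cdot\nu)=\alpha\,\theta\cdot\nu$. Evaluating this at $\theta=\nu$ shows that the constant $\alpha_0=\mathcal K1$ satisfies $\alpha_0>\alpha$.

The linear functions span the kernel of $\alpha-\mathcal K$. To see this, let $\mathcal K\varphi=\alpha\varphi$ with $\varphi$ orthogonal to them. Then $\varphi$ is continuous. Fix $\nu$, let $\theta^*$ be the reflection of $\theta$ in $\nu^\perp$, and put $\varphi_o(\theta)=\varphi(\theta)-\varphi(\theta^*)$.

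On functions that are odd under this reflection, $\mathcal K$ acts as an operator $\mathcal K_\nu$ on the hemisphere $\theta\cdot\nu>0$, with a symmetric and strictly positive kernel. Thus $\mathcal K_\nu|\varphi_o|\ge\alpha|\varphi_o|$. Integration against $\theta\cdot\nu$ forces equality, so $\varphi_o$ has one sign on the hemisphere. It is orthogonal to $\theta\cdot\nu$, so it vanishes.

As $\nu$ is arbitrary, $\varphi$ is constant, and $\alpha_0\neq\alpha$ gives $\varphi=0$. The Fredholm alternative now yields

$$
\|\varphi\|_{L^2(S)}\le C\|(\alpha-\mathcal K)\varphi\|_{L^2(S)}+C\Big|\int_S\theta\varphi\,d\theta\Big|\qquad\text{for all }\varphi\in L^2(S). \tag{6}
$$

### 2.2. Non-existence of other localized solutions

Bounded open sets with $w*\mathbf 1_A$ constant on $\partial A$ are known to be balls [3]. Since $V$ in Eq. (4) may take fractional values, we give the version of Alexandrov's moving plane argument that we need.

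Let $V\in L^1$ be nonzero and satisfy Eq. (4). Since $U$ vanishes at infinity, $V$ has compact support. Fix $\nu\in S$, let $\Pi_\mu=\{x\cdot\nu>\mu\}$, and let $x^\mu$ be the reflection of $x$ in $\partial\Pi_\mu$. Then

$$
\begin{aligned}
U(x^\mu)-U(x)&=\int_{\Pi_\mu}[w(x-y)-w(x-y^\mu)]\,[V(y^\mu)-V(y)]\,dy, &&x\in\Pi_\mu,\\
-\partial_\nu U(x)&=\int_{\Pi_\mu}\partial_\nu w(x-y)\,[V(y^\mu)-V(y)]\,dy, &&x\in\partial\Pi_\mu .
\end{aligned} \tag{7}
$$

In both integrals the first factor is positive almost everywhere.

Let $\mu_0$ be the smallest number such that $V(y^\mu)\ge V(y)$ on $\Pi_\mu$ for all $\mu\ge\mu_0$. It exists because $V$ is nonzero with compact support, and translations are continuous in $L^1$.

Suppose that $V$ is not symmetric about $\partial\Pi_{\mu_0}$. Then both expressions in Eq. (7) are positive at $\mu_0$. The quotient $[U(x^\mu)-U(x)]/(x\cdot\nu-\mu)$ extends continuously to $x\cdot\nu=\mu$, with value $-2\partial_\nu U$. It therefore stays positive on $\overline{\Pi}_\mu\cap\operatorname{supp}V$ for $\mu$ near $\mu_0$. At points of $\Pi_\mu$ with $V(x)>0$ we obtain $U(x^\mu)>U(x)\ge\kappa$, so $V(x^\mu)=1$. This contradicts the choice of $\mu_0$.

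Hence $V$ has a plane of symmetry in every direction, and is radial about its barycenter. Applying Eq. (7) with $\mu>\mu_0$ shows that $U$ is strictly decreasing in the radius. Thus $V$ is the indicator function of a ball, whose radius must be $b$.

### 2.3. Non-periodic solutions

It was conjectured in [9, Section 2] that, on the line, the only stationary solutions are $0$, $1$, the bump, and periodic patterns with one active interval per period. We construct a kernel for which two different gap lengths can be mixed in any order.

Let $w_0$ be a smooth even probability density supported in $[-1,1]$, with $w_0'<0$ on $(0,1)$. Put $W_0(\ell)=\int_0^\ell w_0$. Choose $0<\ell_-<\ell_+<1$ with $W_0(\ell_-)<\kappa<W_0(\ell_+)$, and let $p=\ell_-^2/2$. Take a smooth $\chi\ge0$ that is supported in $[9,13]$ and equals $1$ on $[10,12]$. For small $\delta>0$, define

$$
w_1(x)=\int_{|x|}^\infty\chi(r)\,dr+pe^{-x^2},\qquad w=(1-\delta\|w_1\|_1)w_0+\delta w_1 .
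$$

This kernel is smooth and positive, has integral one, and satisfies $w'(x)<0$ for $x>0$.

Fix any sequence of intervals $J_n\in\{[7,10],[10,13]\}$, $n\in\mathbb Z$. Consider sets $A=\bigcup_n(a_n,b_n)$ with $a_0=0$, widths $\ell_n=b_n-a_n\in[\ell_-,\ell_+]$, and gaps $L_n=a_{n+1}-b_n\in J_n$. Put $U=w*\mathbf 1_A$ and

$$
P_n=-\iint_{x,y\in A,\ y<b_n<x}w_1'(x-y)\,dx\,dy .
$$

**Threshold conditions.** If $L_n=10$, the two adjacent intervals give $P_n\ge\ell_-^2>p$. If $L_n\in\{7,13\}$, then $\chi(x-y)=0$ throughout the integral, so

$$
P_n\le p\int_0^\infty2r^2e^{-r^2}dr<p .
$$

Also $U(a_n)=W_0(\ell_n)+O(\delta)$, uniformly in $n$ and $A$.

Consider the map

$$
\ell_n\mapsto\ell_n+\kappa-U(a_n),\qquad L_n\mapsto L_n\pm(p-P_n),
$$

followed by projection onto $[\ell_-,\ell_+]\times J_n$. We take the plus sign when $J_n=[7,10]$ and the minus sign otherwise. By dominated convergence, this map is continuous in the product topology. The Schauder–Tychonoff theorem gives a fixed point.

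For small $\delta$, the inequalities above show that no coordinate of the fixed point is an endpoint of its interval. Hence $U(a_n)=\kappa$ and $P_n=p$ for all $n$. Since $w'$ is odd and all gaps exceed $1$,

$$
U(b_n)-U(a_n)=\int_{a_n}^{b_n}\!\int_Aw'(x-y)\,dy\,dx=\delta(P_n-P_{n-1})=0 .
$$

**Absence of other crossings.** The function $U$ is within $O(\delta)$ of $w_0*\mathbf 1_A$ in $C^1(\mathbb R)$. The latter is a sum of symmetric unimodal profiles with disjoint supports. At $a_n$ and $b_n$ it has the value $W_0(\ell_n)=\kappa+O(\delta)$, and a slope of modulus at least $w_0(0)-w_0(\ell_-)$.

For small $\delta$, it follows that $U$ is strictly monotone within a fixed distance of each endpoint. Elsewhere $U-\kappa$ is bounded away from zero, positive on $A$ and negative off $A$. So $U$ is stationary, and its gaps lie in the interiors of the $J_n$.

We collect the conclusions of this section.

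**Theorem 1.** *(i) The only solutions of Eq. (4) with $V\in L^1(\mathbb R^d)$ are $0$ and the translates of $U_b$.*

*(ii) For $d=1$ and every $\kappa\in(0,1/2)$, there is a smooth, even, positive kernel, strictly decreasing in $|x|$, for which Eq. (1) has uncountably many non-periodic stationary solutions that are distinct up to translation.*

## 3. Nonequilibrium dynamics of arbitrary active regions

Components of a general active region can appear, merge and vanish, so we follow an energy instead of individual interfaces. Throughout this section, $u$ is any solution, and

$$
U=w*v,\qquad m(t)=\int v(x,t)\,dx .
$$

We use only two consequences of Eq. (2). There are $M,R_0>0$ and $\kappa_0<\kappa$ such that

$$
|g(x,t)|\le\varepsilon(t):=Me^{-t},\qquad g(x,t)\le\kappa_0\quad\text{for }|x|\ge R_0. \tag{8}
$$

We also fix the constants

$$
R=b+1,\qquad \eta_0=\tfrac12(\Phi(R)-\kappa),\qquad m_0=\eta_0/w(0),
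$$

and a time $T_0\ge0$ with $\varepsilon(T_0)\le\frac12\min(\kappa,\eta_0)$.

### 3.1. Finite speed and energy balance

Let $\tau=(\kappa-\kappa_0)/3$, and choose $L$ with $\int_{|y|\ge L}w\le\tau$. Suppose that $h$ vanishes outside $B_r$ up to time $t$, where $r\ge R_0$. Up to time $t+\tau$ we then have $v\le\mathbf 1_{B_r}+\tau$, so $u\le\kappa_0+2\tau<\kappa$ outside $B_{r+L}$. By induction, the active region lies in a ball of radius $C(1+t)$. In particular, $m(t)\le C(1+t)^d$.

For integrable $v$ with $0\le v\le1$, define

$$
E(v)=\kappa\int v-\frac12\int v\,(w*v),\qquad D(v)=\int(U-\kappa)\big(\mathbf 1_{\{U>\kappa\}}-v\big).
$$

On indicator functions, $E$ is the Lyapunov functional used in [5]. The quantity $D$ is the analogue of the gap function for best response dynamics [11]. Its integrand is nonnegative, and $D(v)=0$ exactly when $v$ satisfies Eq. (4). Both functionals are Lipschitz in $L^1$.

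The functions $h$ and $\mathbf 1_{\{U>\kappa\}}$ differ only where $|U-\kappa|\le\varepsilon$. For $t\ge T_0$, that set and the active region both lie in $\{U\ge\kappa/2\}$, which has measure at most $2m/\kappa$. Since $\partial_tv=h-v$,

$$
\frac{d}{dt}E(v)=\int(\kappa-U)(h-v)\le-D(v)+\frac{2}{\kappa}\varepsilon m\qquad\text{for a.e. }t\ge T_0. \tag{9}
$$

The last term is integrable in time.

### 3.2. A condition for propagation

Suppose that at some time $T$ there are $\eta\ge2\varepsilon(T)$ and a nonzero $\psi$ such that

$$
0\le\psi\le v(\cdot,T),\qquad w*\psi\ge\kappa+\eta\quad\text{on }\Sigma:=\operatorname{ess\,supp}\psi. \tag{10}
$$

We show that $u\to1$ locally uniformly.

As long as $h=1$ on $\Sigma$ after time $T$, we have $v\ge\psi$, and so $U\ge\kappa+\eta$ on $\Sigma$. Since $|\partial_tU|\le1$ and $|g|\le\eta/2$, the set $\Sigma$ then stays active for a further time $\eta/4$. Starting from $T$ and iterating, we find $h=1$ on $\Sigma$ for all $t\ge T$.

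Now suppose that $h=1$ on a translate $\Sigma+a$ for all large $t$. Then $v\to1$ uniformly there, so $\liminf_{t\to\infty}\min_{\Sigma+a}U\ge\kappa+\eta$. Hence, for all large $t$, $h=1$ on the neighborhood of $\Sigma+a$ of radius $\eta/(2\|\nabla w\|_1)$. This radius does not depend on $a$. Repeating the argument, every compact set is eventually active, and $u\to1$ locally uniformly.

This criterion restricts the remaining solutions in two ways. *If $u$ does not propagate, then for all $t\ge T_0$ and $x\in\mathbb R^d$,*

$$
\int_{B_R(x)}(1-v(y,t))\,dy>m_0,\qquad E(v(t))\ge-2\varepsilon(t)m(t). \tag{11}
$$

If the first inequality fails, take $\psi=v\mathbf 1_{B_R(x)}$. On the closed ball, $w*\psi\ge\Phi(R)-w(0)m_0=\kappa+\eta_0$, so Eq. (10) holds.

The second inequality is a form of the principle that negative energy implies propagation, used in [14] for radial solutions of reaction–diffusion equations. If it fails, put $\eta=2\varepsilon(t)$ and minimize $E(\psi)+\eta\int\psi$ over $0\le\psi\le v(t)$. Because $v(t)$ has bounded support, this class is weakly compact in $L^2$ and the functional is weakly continuous on it. The minimum is negative, so a minimizer $\psi$ is nonzero.

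The minimizer vanishes on the open set $\{w*\psi<\kappa+\eta\}$. Otherwise, multiplying it there by a constant slightly below one would lower the functional. Thus Eq. (10) holds again.

**In Sections 3.3–3.6 we assume that $u$ does not propagate.** By Eqs. (9) and (11), $E(v(t))$ then has a finite limit $E_\infty$, and $\int_{T_0}^\infty D(v(t))\,dt<\infty$.

### 3.3. An interface identity and the size of the active region

Bounded energy does not by itself bound $m$, because the two terms of $E$ can cancel. We rule this out with an exact formula.

Let $A$ be bounded and open, and fix $\nu\in S$. For $x\in A$, consider the maximal open segment in $A$ through $x$ in the direction $\nu$. Write its rear endpoint as $x-s(x)\nu$, and its forward endpoint as $\xi(x)\in\partial A$. The distances to both endpoints are lower semicontinuous in $(x,\nu)$, hence measurable. We claim that

$$
E(\mathbf 1_A)=\int_A\big[\kappa-(w*\mathbf 1_A)(\xi(x))\big]dx+\iint_{x,y\in A,\ s(y)<s(x)}w(\xi(x)-y)\,dy\,dx. \tag{12}
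$$

To prove this, let $A_\sigma=\{x\in A:s(x)>\sigma\}$ and $F_\sigma=w*\mathbf 1_{A_\sigma}$. Since $\partial_\nu w$ is odd, $\int_{A_\sigma}\partial_\nu F_\sigma=0$.

A line parallel to $\nu$ meets $A$ in intervals $(a_i,b_i)$, and meets $A_\sigma$ in those intervals $(a_i+\sigma,b_i)$ that are nonempty. Integrating first along these lines gives

$$
\int_{\nu^\perp}\ \sum_{i:\ b_i-a_i>\sigma}\big[F_\sigma(x'+b_i\nu)-F_\sigma(x'+(a_i+\sigma)\nu)\big]dx'=0 .
$$

We integrate over $\sigma>0$ and substitute $x=x'+(a_i+\sigma)\nu$. The result is

$$
\iint_{s(y)>s(x)}w(\xi(x)-y)=\iint_{s(y)>s(x)}w(x-y)=\frac12\iint_{A\times A}w(x-y).
$$

The last step uses symmetry and the fact that the level sets of $s$ are null, since they meet each line in a countable set. Subtracting from $\kappa|A|$ gives Eq. (12).

**Coercivity.** Suppose that $|B_R(x)\setminus A|\ge m_0/2$ for every $x$. Let $G_\nu=\{x\in A:|\xi(x)-x|\le R\}$. The set $B_R(x)\setminus A$ lies in the cone over those directions $\nu$ for which $x\in G_\nu$. Each $x\in A$ therefore belongs to $G_\nu$ for a fraction at least $p_0=m_0/(2|B_R|)$ of all directions.

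Tile $\mathbb R^d$ by unit cubes $Q$. In the last term of Eq. (12), keep only pairs $x,y$ in a common set $G_\nu\cap Q$. Half of these pairs have $s(y)<s(x)$, so that term is at least

$$
\tfrac12w(R+\sqrt d)\sum_Q|G_\nu\cap Q|^2 .
$$

By Jensen's inequality, the average of $|G_\nu\cap Q|^2$ over $\nu$ is at least $p_0^2|A\cap Q|^2$. On the other hand, Young's inequality for sequences gives

$$
\iint_{A\times A}w(x-y)\le C_w\sum_Q|A\cap Q|^2,\qquad C_w=\sum_{n\in\mathbb Z^d}\ \sup_{n+[-1,1]^d}w .
$$

The constant $C_w$ is finite because $w$ is bounded, radially decreasing and integrable.

Put $c=w(R+\sqrt d)\,p_0^2/C_w$. The average over $\nu$ of the last term in Eq. (12) is then at least

$$
\frac c2\iint_{A\times A}w(x-y)=c\big(\kappa|A|-E(\mathbf 1_A)\big).
$$

If in addition $w*\mathbf 1_A\le\kappa+c\kappa/2$ on $\partial A$, the first term of Eq. (12) is at least $-c\kappa|A|/2$. We conclude that

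$$
c\kappa|A|\le2(1+c)E(\mathbf 1_A). \tag{13}
$$

**Application to the solution.** Let $\delta=c\kappa/4$, and take a time $t\ge T_0$ with

$$
D(v(t))\le\frac\delta4\min\Big(\frac{\delta}{w(0)},m_0\Big).
$$

Put $O=\{U>\kappa+\delta\}$ and $\bar v=\max(v,\mathbf 1_O)$. Then $\|\bar v-v\|_1\le D(v)/\delta$.

Cut $\mathbb R^d$ into cubes of side $1/n$. In each one, place a concentric open cube whose volume is the integral of $v$ over the original cube. Let $A_n$ be the union of $O$ and these smaller cubes. The sets $A_n$ are open and uniformly bounded, and $\mathbf 1_{A_n}\to\bar v$ weakly-$*$.

Since $\partial A_n$ does not meet $O$, we have $w*\mathbf 1_{A_n}\le\kappa+2\delta$ on $\partial A_n$ for large $n$. By Eq. (11), we also have $|B_R(x)\setminus A_n|\ge m_0/2$ for all $x$ when $n$ is large. We apply Eq. (13) and let $n\to\infty$, obtaining

$$
c\kappa\,m(t)\le2(1+c)E(\bar v)\le2(1+c)\big(E(v(t))+m_0\big).
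$$

The right side is bounded. Because $D$ is integrable, every sufficiently late unit interval contains a time of this kind. Since $m'\ge-m$, it follows that $\sup_tm(t)<\infty$.

Consequently $\|\partial_tv\|_1\le(1+2/\kappa)m$ is bounded for $t\ge T_0$. Thus $D(v(t))$ is Lipschitz as well as integrable, and so tends to zero.

### 3.4. Splitting into bumps

We next use a concentration-compactness argument, as is done for parabolic equations in [10]. Let $t_n\to\infty$, and write $v_n=v(t_n)$ and $U_n=U(t_n)$.

For any points $y_n$, a subsequence of $v_n(\cdot+y_n)$ converges weakly-$*$ to some $V\in L^1$. Passing to the limit in the integral defining $D$, restricted to any ball, gives $D(V)=0$. By Theorem 1, $V$ is zero or the indicator function of a ball of radius $b$. It is nonzero if $U_n(y_n)\ge\kappa/2$. Since $0\le v_n\le1$ and $V$ takes only the values $0$ and $1$, the convergence is strong in $L^1_{\rm loc}$.

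We extract such balls one at a time, passing to subsequences. We continue as long as $\{U_n\ge\kappa/2\}$ contains points whose distance from all previously chosen centers tends to infinity. Each ball carries mass $|B|$, so the process stops after some number $k\ge0$ of steps.

The set $\{U_n\ge\kappa/2\}$ then stays within a bounded distance of the $k$ centers, and is empty for large $n$ if $k=0$. Outside it, the integral of $v_n$ is at most $2D(v_n)/\kappa\to0$. Thus the $L^1$ distance between $v_n$ and the sum of the $k$ indicator functions tends to zero.

It follows that $E_\infty=kE_b$, where $E_b=E(\mathbf 1_B)$ is positive by Eq. (12). So $k$ does not depend on the sequence. For each $\sigma>0$ and all large $t$, there are therefore points $x_1,\dots,x_k$, depending on $t$, with

$$
\Big\|v-\sum_{j=1}^k\mathbf 1_{B_b(x_j)}\Big\|_1\le\sigma,\qquad |x_i-x_j|\ge1/\sigma\quad(i\ne j). \tag{14}
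$$

### 3.5. Interface estimates near distant bumps

Two possibilities remain to be excluded: several bumps that drift apart, and one bump that wanders. Bumps of the same sign attract each other, a mechanism that also excludes same-sign pairs of solitons for damped wave equations [6]. We use it through the sign of the interaction energy.

Fix $k\ge1$, and let $0\le v\le1$ satisfy Eq. (14) with $\sigma$ small. We will prove that

$$
E(v)-kE_b\le C\,D(v). \tag{15}
$$

In this subsection, constants depend only on $w,\kappa,d,k$, and $o(1)$ tends to zero with $\sigma$, uniformly in $v$. For a single bump, the argument resembles quantitative Alexandrov estimates for nearly spherical sets, such as those in [4].

**Reduction to a set.** The function $U$ is $o(1)$-close in $C^1$ to $\sum_jU_b(\cdot-x_j)$. Its radial derivative is therefore uniformly negative in the shells $b/2\le|x-x_j|\le2b$. Outside these shells, $|U-\kappa|>s_0$ for a fixed $s_0>0$.

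Put $A=\{U>\kappa\}$ and $z=\mathbf 1_A-v$. Then

$$
|\{|U-\kappa|\le s\}|\le Cs\quad(0<s\le s_0),\qquad \|z\|_1\le C\sqrt{D(v)}. \tag{16}
$$

The first bound follows from the radial derivative. It gives $\|z\|_1\le Cs+D(v)/s$, and since $D(v)=o(1)$, optimizing in $s$ gives the second. Expanding the quadratic functional $E$, we find

$$
E(v)=E(\mathbf 1_A)+D(v)+\tfrac12\int z\,(w*z)\le E(\mathbf 1_A)+CD(v). \tag{17}
$$

The set $A$ has $k$ components $A_j$. We move each $x_j$, by $o(1)$, to the barycenter of $A_j$. The preceding estimates persist, so

$$
A_j=\{x_j+r\theta:\ \theta\in S,\ 0\le r<b+\varphi_j(\theta)\},\qquad\|\varphi_j\|_\infty=o(1).
$$

Let $f_j=w*\mathbf 1_{A\setminus A_j}\ge0$ be the input from the other components. Its $C^1$ norm on $B_{2b}(x_j)$ is $o(1)$.

We expand $E(\mathbf 1_{A_j})$ about $\mathbf 1_{B_b(x_j)}$. Since $U_b=\kappa$ on $\partial B$, both the linear and the quadratic terms are bounded by $C\|\varphi_j\|_2^2$. Therefore

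$$
E(\mathbf 1_A)-kE_b\le\sum_j\Big(C\|\varphi_j\|_2^2-\frac12\int_{A_j}f_j\Big). \tag{18}
$$

**The threshold condition.** Fix $j$, take $x_j=0$, and drop the index from $\varphi_j$ and $f_j$. Let $X(\theta)=(b+\varphi(\theta))\theta$ parametrize the interface. Polar coordinates and the uniform continuity of $w$ and $\nabla U_b$ give

$$
(w*\mathbf 1_{A_j})(X(\theta))=\kappa-\alpha\varphi(\theta)+\mathcal K\varphi(\theta)+o(1)\big(|\varphi(\theta)|+\|\varphi\|_2\big).
$$

On the interface, $\kappa=U=w*\mathbf 1_{A_j}+f-w*z$. Hence

$$
\|(\alpha-\mathcal K)\varphi\|_2\le\|f\circ X\|_2+C\|z\|_1+o(1)\|\varphi\|_2 .
$$

The barycenter condition is $\int_S\theta(b+\varphi)^{d+1}d\theta=0$, which implies $|\int_S\theta\varphi\,d\theta|=o(1)\|\varphi\|_2$. Eqs. (6) and (16) now give

$$
\|\varphi\|_2^2\le CD(v)+C\int_Sf(X(\theta))^2d\theta. \tag{19}
$$

**The interaction.** For $b/2\le r\le b+\varphi(\theta)$,

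$$
f(X(\theta))^2\le f(r\theta)^2+2\int_{b/2}^{b+\varphi(\theta)}(f|\nabla f|)(r'\theta)\,dr' .
$$

We average over $r$ and integrate over $\theta$. Since $f\ge0$ and both $f$ and $\nabla f$ are $o(1)$, we obtain

$$
\int_Sf(X(\theta))^2d\theta\le o(1)\int_{A_j}f .
$$

The last term of Eq. (19) is thus absorbed by the negative term of Eq. (18). Together with Eq. (17), this proves Eq. (15). No information on the decay rate of $w$ was needed.

### 3.6. Long term behavior

**Extinction.** If $k=0$, then $m(t)\to0$. Since $|u|\le\varepsilon+w(0)m$, we have $u\to0$ uniformly.

**Stagnation.** If $k\ge1$, we conclude in the manner of Łojasiewicz and Simon [16]. Choose $C_1$ with $2\varepsilon m/\kappa\le C_1e^{-t}$, and set

$$
\mathcal E(t)=E(v(t))-kE_b+C_1e^{-t}.
$$

Then $\mathcal E\to0$, and Eq. (9) gives $\mathcal E'\le-D$. Hence $\int_t^\infty D\le\mathcal E(t)$.

For large $t$, Eq. (15) gives $\mathcal E\le CD+C_1e^{-t}$, so $\mathcal E'\le-(\mathcal E-C_1e^{-t})/C$. Thus $\mathcal E(t)=O(e^{-2\gamma t})$ whenever $0<2\gamma<\min(1,1/C)$. By Eq. (16),

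$$
\|\partial_tv\|_1\le\|\mathbf 1_{\{U>\kappa\}}-v\|_1+|\{|U-\kappa|\le\varepsilon\}|\le C\sqrt D+C\varepsilon .
$$

The Cauchy–Schwarz inequality gives $\int_t^{t+1}\|\partial_tv\|_1=O(e^{-\gamma t})$. So $v(t)$ converges in $L^1$, at this rate, to a limit $V$ with $D(V)=0$ and $\int V=k|B|$.

Theorem 1 forces $k=1$ and $V=\mathbf 1_{B_b(x_*)}$ for some $x_*$. In particular, $\gamma$ can be chosen to depend only on $w$, $\kappa$ and $d$. This completes the proof of our main result.

**Theorem 2.** *Let $d\ge1$, let $w$ and $\kappa$ be as in Section 1, and let $u_0$ and $I$ be bounded, measurable, and satisfy Eq. (2). Every solution of Eq. (1) does exactly one of the following as $t\to\infty$.*

*(i) Propagation: $u\to1$ locally uniformly.*

*(ii) Extinction: $u\to0$ uniformly.*

*(iii) Stagnation: there are $x_*\in\mathbb R^d$ and $C>0$ such that*

$$
\|u(\cdot,t)-U_b(\cdot-x_*)\|_\infty+\|v(\cdot,t)-\mathbf 1_{B_b(x_*)}\|_1\le Ce^{-\gamma t},
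$$

*where $\gamma>0$ depends only on $w$, $\kappa$ and $d$.*

## 4. Critical initial conditions and stimuli

We now assume that $u_0$ and $I$ are continuous in $x$. Then $g$ and $u$ are continuous, and for $t\ge t_1$ we have $g=e^{-t}G(x)$ with $G$ continuous. As in [15], sharpness will come from the instability of threshold solutions.

### 4.1. Ordered data

Let $t_0\in[0,\infty]$ be the first time at which $g\ge\kappa$ somewhere. Every solution has $h=0$ before $t_0$. Indeed, if $h=0$ up to a time $T<t_0$, then $u=g<\kappa$ at time $T$, and continuity and Section 3.1 keep $u<\kappa$ slightly longer.

Because solutions need not be unique, comparison requires some strictness. For two sets of data, we write $g\prec\tilde g$ if $g\le\tilde g$ and, when $t_0<\infty$,

$$
g(x,t_0)<\kappa<\tilde g(x,t_0)\ \text{ for some }x,\qquad|\{u_0=\tilde u_0=\kappa\}|=0. \tag{20}
$$

Eq. (20) holds whenever $\{g\ge\kappa\}\subset\{\tilde g>\kappa\}$, because a nonempty compact subset of $\mathbb R^d$ cannot be open.

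Let $g\prec\tilde g$ with $t_0<\infty$, and let $u,\tilde u$ be any corresponding solutions. We claim that

$$
h\le\tilde h,\qquad h\not\equiv\tilde h. \tag{21}
$$

We first prove this on some interval $(0,T)$. If $t_0>0$, take $T=t_0$. On this interval $h=0$, while $\tilde u\ge\tilde g>\kappa$ near the point in Eq. (20).

If $t_0=0$, then $\tilde h-h=1$ on a fixed small ball for small $t$. The inequality $h>\tilde h$ requires $u\ge\kappa\ge\tilde u$. As $t\to0$, this confines $x$ to shrinking neighborhoods of the compact null set in Eq. (20), so $\|(h-\tilde h)_+\|_1\to0$. Hence, for small $t$, $w*(\tilde h-h)>0$ on a fixed ball containing both active regions. It follows that $\tilde u>u$ there for small $t>0$, and so $h\le\tilde h$.

If Eq. (21) holds on $(0,T)$, then $w>0$ gives $\tilde u>u$ everywhere at time $T$. This inequality persists for a short time on a closed ball containing both active regions. So Eq. (21) extends beyond $T$, and therefore holds for all time.

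### 4.2. Ordered solutions cannot both stagnate

Suppose that $u$ and $\tilde u$ satisfy Eq. (21) and both stagnate. Their limiting balls are nested and have equal radii, so we may take both to be $B$. Put

$$
q=\tilde v-v\ge0,\qquad Y(t)=\int q\,dx .
$$

Then $Y\to0$. By Eq. (21), $e^tY$ is nondecreasing and eventually positive, so $e^{-t}=O(Y)$. Below, $o(\cdot)$ refers to $t\to\infty$ and is uniform in $\theta\in S$.

Both active regions, and hence the support of $q$, stay in a fixed ball. So $w*q$ is bounded above and below on $B_{2b}$ by positive multiples of $Y$. Over distances $o(1)$ within $B_{2b}$, both $w*q$ and $g=e^{-t}G$ vary by $o(Y)$. Also $U\to U_b$ in $C^1$.

Fix $\beta\in(\alpha,\alpha_0)$. Let $r(\theta)=b+o(1)$ be the largest radius at which $u=\kappa$ on the ray through $\theta$, and put $\ell(\theta)=(w*q)(b\theta)/\beta$. For $r(\theta)<r<r(\theta)+\ell(\theta)$ we have $u(r\theta)<\kappa$. At the same points, $\tilde u\ge u+w*q$ gives

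$$
\tilde u(r\theta)-\kappa\ge-(\alpha+o(1))\,\ell(\theta)+(w*q)(b\theta)-o(Y)>0 .
$$

So $\tilde h-h=1$ on a layer of thickness $\ell(\theta)$.

Now set

$$
\Psi(y)=\int_Sw(b\theta-y)\,d\theta,\qquad N(t)=\int q\Psi=\int_S(w*q)(b\theta)\,d\theta .
$$

On $\partial B$ we have $b^{d-1}\Psi=\alpha_0$. Keeping only the contribution of the layer, we find

$$
N'=-N+\int(\tilde h-h)\Psi\ge-N+(\alpha_0-o(1))\int_S\ell\,d\theta=\Big(\frac{\alpha_0}{\beta}-1-o(1)\Big)N .
$$

Thus $N$ is eventually positive and increasing, which contradicts $Y\to0$.

If $t_0=\infty$, then $u=g$ goes extinct. Otherwise $\tilde u\ge u$ by Eq. (21). In view of Theorem 2, we have therefore proved:

$$
\text{if } g\prec\tilde g \text{ and some solution for } g \text{ does not go extinct, then every solution for } \tilde g \text{ propagates.} \tag{22}
$$

### 4.3. One-parameter families

Let $g_\lambda$ be the drives of a family of data indexed by an open interval $\Lambda$, with $g_\lambda\prec g_{\lambda'}$ for $\lambda<\lambda'$. Let $\lambda_*$ be the infimum of those $\lambda$ for which some solution does not go extinct. If there are none, put $\lambda_*=\sup\Lambda$. By Eq. (22), all solutions propagate for $\lambda>\lambda_*$.

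Suppose that $\lambda_*\in\Lambda$ and that $\lambda\mapsto g_\lambda$ is continuous in the uniform norm. We construct a stagnating solution at $\lambda_*$. Fix $\lambda_-<\lambda_*<\lambda_+$ in $\Lambda$. By the ordering, Eq. (8) holds uniformly on $[\lambda_-,\lambda_+]$.

Replace $H$ by $H_n(s)=\min(1,ns_+)$, with $n\ge2/\eta_0$. The equation for $v$ becomes a Lipschitz differential equation in $L^\infty$. Its unique solution depends continuously on $\lambda$, and obeys the support bound of Section 3.1.

If $n\to\infty$ and $\lambda_n\to\lambda$, a subsequence of the firing rates converges weakly-$*$. Then $v_n(t)$ converges weakly-$*$ for every $t$, and $u_n$ converges pointwise. The limit satisfies Eq. (3) with drive $g_\lambda$.

Consider the following two conditions at a time $T\ge T_0$:

$$
\text{(a)}\quad w(0)m(T)<\kappa/2,\qquad\qquad\text{(b)}\quad\int_{B_R}(1-v(T))<m_0 .
$$

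Under (a) the firing rate vanishes everywhere, and under (b) it equals one on $B_R$. This is true for both the exact and the regularized equation. So each condition persists once it holds, and the two are incompatible. Extinct solutions reach (a), and propagating solutions reach (b). Both conditions are open under the convergence just described.

For fixed $n$, the parameters whose solutions reach (a), and those whose solutions reach (b), form disjoint relatively open subsets of $[\lambda_-,\lambda_+]$. For large $n$ they contain $\lambda_-$ and $\lambda_+$ respectively. Otherwise a limit solution would fail to go extinct at $\lambda_-$, or fail to propagate at $\lambda_+$.

By connectedness, some $\lambda_n$ lies in neither set. A limit of the corresponding solutions never satisfies (a) or (b). By Theorem 2 it stagnates, so its parameter is $\lambda_*$. This gives the sharp threshold.

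**Theorem 3.** *Let $(u_0^\lambda,I^\lambda)$, with $\lambda$ in an open interval $\Lambda$, be data as in Theorem 2 that are continuous in $x$. Assume that $g_\lambda\prec g_{\lambda'}$ for $\lambda<\lambda'$. There is a unique $\lambda_*\in[\inf\Lambda,\sup\Lambda]$ such that:*

*(i) every solution with $\lambda>\lambda_*$ propagates;*

*(ii) every solution with $\lambda<\lambda_*$ goes extinct.*

*If moreover $\lambda_*\in\Lambda$ and $g_\lambda$ depends continuously on $\lambda$ in the uniform norm, then at least one solution with $\lambda=\lambda_*$ converges exponentially to a translate of $U_b$.*

### 4.4. Explicit examples

**A single active region.** Let $I=0$. If $\hat u_0\ge\kappa$ on $B$ and $\hat u_0\le\kappa$ elsewhere, then $e^{-t}\hat u_0+(1-e^{-t})U_b$ is a stagnating solution. We apply Eq. (22) with $\hat u_0=\min(u_0-\delta,U_b)$ or $\hat u_0=\max(u_0+\delta,U_b)$, for small $\delta>0$.

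It follows that every solution propagates if $u_0>\kappa$ on a closed ball of radius $b$. Every solution goes extinct if $\{u_0\ge\kappa\}$ lies in an open ball of radius $b$. For unimodal data on the line, this recovers the criterion of [9].

**Stimuli of arbitrary shape.** Let $\phi>0$ be continuous and vanish at infinity, with any number of peaks. Consider either $u_0=\lambda\phi$ and $I=0$, or $u_0=0$ and $I=\lambda\phi(x)\mathbf 1_{[0,t_1]}(t)$ with $t_1>0$. Both families satisfy all the hypotheses of Theorem 3 on $\Lambda=(0,\infty)$.

For small $\lambda$, the drive never reaches $\kappa$. For large $\lambda$, it keeps $B_R$ active long enough that $\int_{B_R}(1-v)<m_0$. This inequality persists because $g\ge0$, and Eq. (11) gives propagation. So each family has exactly one critical amplitude $\lambda_*\in(0,\infty)$.

**Two symmetric active regions.** The bimodal data simulated in [9, Section 4.3] for $w=\frac12e^{-|x|}$ can be written as

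$$
u_0(x)=\kappa\min\Big(\frac{\cosh x}{\cosh\ell_1},\ e^{\ell_2-|x|}\Big),\qquad0<\ell_1<\ell_2 .
$$

For fixed $\ell_1$, these are nondecreasing in $\ell_2$. Increasing $\ell_2$ strictly enlarges the active region, and two members of the family share only the threshold crossings $\pm\ell_1$. Thus Eq. (20) holds, and the transition observed numerically in [9] occurs at a single value of $\ell_2$.

## 5. Discussion

We have classified the long term behavior of localized activity in the excitatory Heaviside neural field in every dimension. Interactions between active regions can move the threshold, but they create no new outcomes and no interval of critical parameters. The interface identity (12) bounds the total activity of a solution that does not propagate. The inequality (15) then leaves at most one bump and fixes its position. Some localization of the data is necessary, as the periodic patterns of [9] and the non-periodic patterns of Section 2.3 show.

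Several questions remain. If Eq. (1) has several solutions at $\lambda_*$, we do not know whether the stagnating one can be chosen with $h=H(u-\kappa)$ on the set $\{u=\kappa\}$. This is automatic when the solution is unique. The classification of stationary solutions conjectured in [9] was verified there for the exponential kernel, and it would be useful to know exactly which kernels satisfy it. Finally, our convergence proof uses the uniqueness and nondegeneracy of the bump. Extending it to sigmoidal firing rates or anisotropic kernels would require substitutes for Sections 2.1 and 2.2.

## References

[1] S. Amari, *Dynamics of pattern formation in lateral-inhibition type neural fields*, Biol. Cybern., 27 (1977), pp. 77–87.

[2] P. C. Bressloff, *Spatiotemporal dynamics of continuum neural fields*, J. Phys. A, 45 (2012), 033001.

[3] D. Bucur and I. Fragalà, *Alexandrov theorem for general nonlocal curvatures: the geometric impact of the kernel*, arXiv:2202.03180.

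[4] A. Cesaroni and M. Novaga, *Stability of the ball under volume preserving fractional mean curvature flow*, arXiv:2204.04923.

[5] S. Coombes, H. Schmidt, and I. Bojak, *Interface dynamics in planar neural field models*, J. Math. Neurosci., 2 (2012), 9.

[6] R. Côte, Y. Martel, X. Yuan, and L. Zhao, *Description and classification of 2-solitary waves for nonlinear damped Klein–Gordon equations*, Comm. Math. Phys., 388 (2021).

[7] Y. Du and H. Matano, *Convergence and sharp thresholds for propagation in nonlinear diffusion problems*, J. Eur. Math. Soc., 12 (2010), pp. 279–312.

[8] G. B. Ermentrout and J. B. McLeod, *Existence and uniqueness of travelling waves for a neural network*, Proc. Roy. Soc. Edinburgh Sect. A, 123 (1993), pp. 461–478.

[9] G. Faye and Z. P. Kilpatrick, *Threshold of front propagation in neural fields: An interface dynamics approach*, SIAM J. Appl. Math., 78 (2018), pp. 2575–2596. Section numbers and the conjecture refer to arXiv:1801.05878 (January 2018).

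[10] E. Feireisl, *On the long time behaviour of solutions to nonlinear diffusion equations on $\mathbb R^N$*, NoDEA, 4 (1997), pp. 43–60.

[11] J. Hofbauer and W. H. Sandholm, *Stable games and their dynamics*, J. Econom. Theory, 144 (2009), pp. 1665–1693.

[12] Y. Hu, *Sharp thresholds and convergence for a nonlocal bistable equation*, arXiv:2610.26039.

[13] H. Matano and P. Poláčik, *Dynamics of nonnegative solutions of one-dimensional reaction–diffusion equations with localized initial data. Part I*, Comm. Partial Differential Equations, 41 (2016), pp. 785–811.

[14] C. B. Muratov and X. Zhong, *Threshold phenomena for symmetric-decreasing radial solutions of reaction-diffusion equations*, Discrete Contin. Dyn. Syst., 37 (2017), pp. 915–944.

[15] P. Poláčik, *Threshold solutions and sharp transitions for nonautonomous parabolic equations on $\mathbb R^N$*, Arch. Ration. Mech. Anal., 199 (2011), pp. 69–97.

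[16] L. Simon, *Asymptotics for a class of non-linear evolution equations, with applications to geometric problems*, Ann. of Math., 118 (1983), pp. 525–571.

[17] H. Zhang, Y. Li, and X. Yang, *Threshold solutions for nonlocal reaction diffusion equations*, arXiv:2201.05049.

[18] A. Zlatoš, *Sharp transition between extinction and propagation of reaction*, J. Amer. Math. Soc., 19 (2006), pp. 251–263.
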